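# An efficiency bound for parameter recovery in high-dimensional mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider mixtures of $k$ members of a known smooth family indexed by $\mathbb R^d$, with no separation between the components. We determine the exact asymptotic minimax risk for the mixing distribution when $d$ is large. Around a mixing distribution with $k_0$ atoms, the squared Wasserstein risk is equivalent to $(k-k_0)\Gamma/\sqrt n$, where $\Gamma$ is an explicit functional of the second derivative of the kernel. It plays the role of the trace of the inverse Fisher information in the Hájek–Le Cam theorem. For location mixtures with known, possibly non-Gaussian and anisotropic noise, we also obtain the global minimax risk.

*Keywords:* finite mixture, local asymptotic minimax theorem, Wasserstein distance, high dimension.

## 1 Introduction

Finite mixtures describe a population made of several unobserved groups. One observes i.i.d. variables $X_1,\dots,X_n$ with law $\mathbb P_G=\int\mathbb P_\theta\,dG(\theta)$. The kernel $(\mathbb P_\theta)_{\theta\in\mathbb R^d}$ is known, and the mixing distribution $G$, which has at most $k$ atoms, is to be recovered. The model is singular wherever atoms collide, and there the classical theory of efficient estimation does not apply.

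In fixed dimension the rates are well understood. Following Chen [6] and Nguyen [21], Heinrich and Kahn [16] proved that the local minimax rate around a distribution with $k_0$ atoms is $n^{-1/(4(k-k_0)+2)}$; see also [25, 26]. Gadat, Kahn, Marteau and Maugis-Rabusseau [14] studied the contamination model $(1-\lambda)\phi+\lambda\phi(\cdot-\mu)$ for a general known density $\phi$ on $\mathbb R^d$. They obtained the rates for $\lambda$ and $\mu$ up to logarithms, with constants that depend on $\phi$ and $d$ in an unspecified way. Recently, Le, Pham, Rinaldo and Ho [18] found the limit law of the loss of the maximum likelihood estimator at a fixed over-fitted mixture.

Less is known when $d$ grows. For standard Gaussian location mixtures, Doss, Wu, Yang and Zhou [11] showed that the minimax $W_1$ rate is $(d/n)^{1/4}+n^{-1/(4k-2)}$. Bui [5] treated an unknown common covariance. These results concern the Gaussian kernel and hold up to constants. They do not say how the difficulty depends on the kernel, or what an efficient estimator should achieve. In a regular model with Fisher information $J$, the Hájek–Le Cam theorem [24] answers both questions: the local minimax quadratic risk is $\operatorname{tr}(J^{-1})/n$.

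This paper proves the corresponding theorem for high-dimensional mixtures. Let $G_0$ have atoms $\theta_1,\dots,\theta_{k_0}$ and put $r=k-k_0\ge1$. Let $H_j=\nabla_\theta^2p_{\theta_j}/p_{G_0}$, seen as a random matrix under $\mathbb P_{G_0}$, and define
$$\Gamma(H)=\sup\{\operatorname{tr}(K^{-1}) : K\succ0,\ \mathbb E[H\otimes H]\preceq K\otimes K\}.\tag{1.1}$$
Suppose that $n^{1-2/(2r+1)}\ll d\ll n$. Under the assumptions of Section 3.1, we prove that
$$\inf_{\hat G}\ \sup_{G\text{ near }G_0}\mathbb E_G\,W_2^2(\hat G,G)\ \sim\ \frac{k-k_0}{\sqrt n}\,\max_j\Gamma(H_j).\tag{1.2}$$
For location mixtures whose noise has Fisher information $J$, and for $n^{1-2/(2k-1)}\ll d\ll n$, we obtain the global risk over all $k$-atomic distributions on a ball:
$$\inf_{\hat G}\ \sup_G\ \mathbb E_G\,W_2^2(\hat G,G)\ \sim\ \frac{(k-1)\,\|J^{-1}\|_F}{\sqrt n}.\tag{1.3}$$
The range of $d$ in (1.3) is the one in which the dimension governs the rate of [11], up to $d=o(n)$. To our knowledge, no efficiency bound of this kind was available for mixtures in growing dimension.

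The main new tool is a martingale argument. It shows that, for *every* prior and after a little side information, the mean posterior covariance satisfies the constraint in (1.1). Otherwise, a bounded functional of it would obey a Riccati inequality and explode before the sample is exhausted.

Section 2 introduces $\Gamma$ and states this tool. Section 3 gives the upper bounds and Section 4 the lower bound. Section 5 discusses the results, and Section 6 proves the upper bounds. Technical results, a Wick formula and the proof of the lower bound are in Appendices A, B and C.

**Notation.** Throughout, $d\to\infty$, $d/n\to0$ and
$$\varepsilon=(d/n)^{1/4}.$$
We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor, $\|\cdot\|_1$ for the nuclear norm, and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. The relation $a_n\sim b_n$ means $a_n/b_n\to1$. The kernel and $G_0$ depend on $n$, but $k$, $k_0$ and the quantities $\kappa,\omega,\phi$ below do not. Constants $C$ may depend on anything held fixed as $n\to\infty$, and $o(\cdot)$ terms are uniform in the unknown parameter. Estimators may be randomized. Their measurability is ensured by rounding intermediate estimates to fine finite nets.

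## 2 A preliminary result on the recovery of a direction

### 2.1 Statistical setting

Let $G_0=\sum_{j\le k_0}w_j\delta_{\theta_j}$ with $w_j\ge1/\kappa$, $\|\theta_j\|\le\kappa$ and $\|\theta_j-\theta_l\|\ge1/\kappa$ for $j\ne l$. We write $\mathbb P_0,\mathbb E_0$ for $\mathbb P_{G_0},\mathbb E_{G_0}$.

The neighborhood $\mathcal G_n(c)$ consists of the distributions with at most $k$ atoms that are carried by the balls $B(\theta_j,c\varepsilon)$ and give the $j$th ball a mass $\pi_j$ with $|\pi_j-w_j|\le c\varepsilon$. For such a $G$, let $G_j$ be its restriction to the $j$th ball, translated by $-\theta_j$.

### 2.2 The functional $\Gamma$

We call a family $(H_j)$ of jointly distributed symmetric $d\times d$ matrices **regular** if the following hold for all $j,l$ and all unit vectors $a,b$. Here $H_j'$ is an independent copy of $H_j$.

- **(R1)** $\mathbb E(a^\top H_jb)^4\le C$ and $\mathbb E(a^\top H_jb)^2\ge1/C$.
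- **(R2)** $\mathbb E\langle H_j,H_j'\rangle^2\le Cd^2$.
- **(R3)** The smallest eigenvalue of $\mathbb E[H_j\otimes H_l]$ is at least $-o(d)$.

We identify $\mathbb E[H\otimes H]$ with the self-adjoint map $\Phi_H(B)=\mathbb E[HBH]$ on $\mathbb R^{d\times d}$. For $\Sigma\succeq0$, set
$$\rho_H(\Sigma)=\|\Phi_{\Sigma^{1/2}H\Sigma^{1/2}}\|.$$
This function is continuous and homogeneous of degree two. By Lemma A.1, the norm is the largest eigenvalue. Hence (1.1) can be rewritten as
$$\Gamma(H)=\sup\{\operatorname{tr}\Sigma:\Sigma\succeq0,\ \rho_H(\Sigma)\le1\}.$$

**Lemma 2.1.** *Let $H$ be regular.*

1. *We have $\Gamma(H)\asymp\sqrt d$. For every $a\ge1$, some $\Sigma$ satisfies $\rho_H(\Sigma)\le1$, $\|\Sigma\|\le a/\sqrt d$ and $\operatorname{tr}\Sigma\ge\Gamma(H)-C\sqrt d/a$, with $C$ independent of $a$.*
2. *If $\tilde H$ is regular and $\|\Phi_H-\Phi_{\tilde H}\|=o(d)$, then $\Gamma(H)\sim\Gamma(\tilde H)$.*
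3. *If $\|\Phi_H-\langle J,\cdot\rangle J\|=o(d)$ with $C^{-1}\mathrm{Id}\preceq J\preceq C\,\mathrm{Id}$, then $\Gamma(H)\sim\|J^{-1}\|_F$.*

### 2.3 A list of candidate directions

Let $(H_1,\dots,H_k)$ be regular. Consider a dominated family of laws, indexed by $\vartheta$, for a symmetric matrix $Z$. To each $\vartheta$ is attached a matrix $U=(u_1,\dots,u_k)\in\mathbb R^{d\times k}$ with $\|U\|_F\le C$. We assume:

- **(Z1)** $\|Z\|\le o(d/\varepsilon^2)$, with a deterministic bound.
- **(Z2)** $\big\|\mathbb E_\vartheta Z-\frac{\varepsilon^2}2\sum_b\mathbb E[(u_b^\top H_bu_b)H_1]\big\|=o(\varepsilon^2)$.
- **(Z3)** $\mathbb E_\vartheta\operatorname{tr}(QZQZ)\le\langle Q,\Phi_{H_1}Q\rangle+o(d^2)$, uniformly over $0\preceq Q\preceq\mathrm{Id}$.

**Proposition 2.2.** *For every $\tau>0$, one can build from $n$ independent copies of $Z$ a list $\mathcal L$ of at most $e^{\tau d}$ vectors such that*
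$$\sup_\vartheta\ \mathbb E_\vartheta\min_{\hat u\in\mathcal L}\|\hat u-u_1\|^2\le\Gamma(H_1)/\sqrt d+o(1).$$

The proof is given in Section 6.1.

## 3 Estimation of the mixing distribution

### 3.1 Baseline assumptions

Let $L_\theta=d\mathbb P_\theta/d\mathbb P_0$ and $\ell_j=L_{\theta_j}\le\kappa$. Let $\omega$ be a nondecreasing function tending to $0$ at $0$. The assumptions below are required for all $j,l$ and all $\|t\|\le1/\kappa$.

**Assumption $(\mathbf H_{\mathcal S})$.** *There are a random vector $s_j$ and a random symmetric matrix $H_j$ such that*
$$\big\|L_{\theta_j+t}-\ell_j-t^\top s_j-\tfrac12t^\top H_jt\big\|_{L^2(\mathbb P_0)}\le\|t\|^2\omega(\|t\|).$$
*For unit vectors $a,b$, the variables $a^\top s_j$ and $a^\top H_jb$ have $L^4(\mathbb P_0)$ norm at most $\kappa$.*

**Assumption $(\mathbf H_{\mathcal I})$.** *For every unit vector $v$ and $0\le p\le2r+1$, there is a statistic $f=f_{j,v,p}$ such that $\mathbb E_{\theta_l+t}f^2\le\kappa$ and*
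$$\big|\mathbb E_{\theta_l+t}f-\mathbf 1_{l=j}(v^\top t)^p\big|\le\|t\|^{p\vee2}\,\omega(\|t\|).$$

**Assumption $(\mathbf H_{\mathcal D})$.** *Under $\mathbb P_0$, the family $(H_j)$ satisfies* (R2) *and* (R3).

Assumption $(\mathbf H_{\mathcal I})$ is a dimension-free form of strong identifiability. Our main example is the following.

**Assumption $(\mathbf H_\phi)$.** *Under $\mathbb P_\theta$, $X=\theta+A\zeta$, where $\|A\|,\|A^{-1}\|\le\kappa$. The coordinates of $\zeta$ are i.i.d. with a positive, centered density $\phi$ that has moments of all orders. The function $(\log\phi)''$ is bounded and continuous.*

Gaussian, logistic and centered skew Gaussian densities qualify. The Fisher information is $J=I_\phi(AA^\top)^{-1}$, where $I_\phi=\int\phi'^2/\phi$.

**Proposition 3.1.** *Assumptions $(\mathbf H_{\mathcal S})$, $(\mathbf H_{\mathcal I})$ and $(\mathbf H_{\mathcal D})$ hold, after enlarging $\kappa$, in the following cases.*

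1. *Location mixtures under $(\mathbf H_\phi)$, for every $G_0$. Then*
$$\Gamma(H_j)\sim\frac{\|J^{-1}\|_F}{\sqrt{1+\chi^2(\mathbb P_{\theta_j}\|\mathbb P_{G_0})}}.$$
2. *Mixtures of regressions with $k_0=1$. One observes $x\sim N(0,J)$ and $x^\top\theta+N(0,1)$, where $\|J\|,\|J^{-1}\|\le\kappa$. Then $\Gamma(H_1)\sim\|J^{-1}\|_F/\sqrt2$.*

### 3.2 Risk bounds

**Theorem 3.2.** *Assume $(\mathbf H_{\mathcal S})$, $(\mathbf H_{\mathcal I})$, $(\mathbf H_{\mathcal D})$ and $n^{1-2/(2r+1)}\ll d\ll n$. For every $c>0$, there is an estimator with at most $k$ atoms such that*
$$\sup_{G\in\mathcal G_n(c)}\mathbb E_GW_2^2(\hat G,G)\le(1+o(1))\,\frac r{\sqrt n}\max_j\Gamma(H_j).$$

The right-hand side does not depend on the size $c$ of the neighborhood. For location mixtures, no localization is needed. Fix $R>0$, and let $\mathcal G_{k,R}$ be the set of distributions on $B(0,R)$ with at most $k$ atoms.

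**Theorem 3.3.** *Assume $(\mathbf H_\phi)$, $k\ge2$ and $n^{1-2/(2k-1)}\ll d\ll n$. There is an estimator with at most $k$ atoms such that*
$$\sup_{G\in\mathcal G_{k,R}}\mathbb E_GW_2^2(\hat G,G)\le(1+o(1))\,(k-1)\|J^{-1}\|_F/\sqrt n.$$

## 4 Lower bounds

**Theorem 4.1.** *Assume $(\mathbf H_{\mathcal S})$, $(\mathbf H_{\mathcal I})$, $(\mathbf H_{\mathcal D})$ and $1\ll d\ll n$. There is a constant $c_0$ such that*
$$\inf_{\hat G}\sup_{G\in\mathcal G_n(c_0)}\mathbb E_GW_2^2(\hat G,G)\ge(1-o(1))\,\frac r{\sqrt n}\max_j\Gamma(H_j).$$
*The infimum is over all estimators, discrete or not.*

The proof is in Appendix C. Combining it with Section 3 gives the announced results.

**Corollary 4.2.** *Under the assumptions of Theorem 3.2, (1.2) holds over $\mathcal G_n(c)$ for every $c\ge c_0$. Under those of Theorem 3.3, (1.3) holds over $\mathcal G_{k,R}$.*

For the second statement, apply Theorem 4.1 and Proposition 3.1 with $G_0=\delta_0$.

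## 5 Discussion

### 5.1 Reading the bound

Each surplus component adds the same amount to the risk. The least favorable prior of Appendix C places all of them near a single atom of $G_0$.

For location mixtures, the noise enters through $\|J^{-1}\|_F=\|AA^\top\|_F/I_\phi$. By the Cramér–Rao inequality, Gaussian noise is least favorable for a given covariance. The case $k=2$ is the model of [14] with an unknown null center, and its risk is $\|J^{-1}\|_F/\sqrt n$ as soon as $n^{1/3}\ll d\ll n$.

In general, the Fisher information does not determine the risk. With $k_0=1$, the two models of Proposition 3.1 can have the same $J$, yet their risks differ by a factor $\sqrt2$.

### 5.2 Related works on spiked matrices

The matrix $H$ is the classical score for neglected heterogeneity [7]. For standard Gaussian noise, the value $\sqrt{d/n}$ per direction is the one suggested by the phase transition of principal components [1, 10]. Analogous thresholds are known for Gaussian mixtures [3], non-Gaussian Wigner noise [23], variance profiles [4, 9, 15] and phase retrieval [20].

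The condition $\rho_H\le1$ is a matrix version of the stability condition of de Almeida and Thouless [8]. It is related to Lehner's formula [19], which is applied to spiked models in [2].

Several devices are borrowed. Estimating a subspace and then fitting moments in it comes from [11]. The score transformation is taken from [23], and the conditioned second moment from [3, 23]. Gaussian side information is used as in [12], and Gaussian smoothing of tensors in the spirit of [17].

### 5.3 Limitations

Our estimators are not computable in polynomial time. We do not treat $d\asymp n$, or kernels that violate (R3). The lower restriction on $d$ cannot be dropped from (1.3): below it, the term $n^{-1/(4k-2)}$ of [11] dominates.

## 6 Proofs of the upper bounds

### 6.1 Proof of Proposition 2.2

Write $\Phi_b(B)=\mathbb E[H_1BH_b]$, $\mathcal I_b(B)=\mathbb E[\langle H_b,B\rangle H_1]$ and $\Phi=\Phi_1$. Below, $g,g^0$ are independent standard Gaussian $d\times k$ matrices.

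We first prove the following claim, uniformly over finitely supported priors on $\vartheta$:

> For every $\tau>0$, the Bayes quadratic risk for $u_1$, given $Z_1,\dots,Z_n$ and $\bar y=U+g/\sqrt{\tau d}$, is at most $\Gamma(H_1)/\sqrt d+o(1)$.

**Step 1: choice of the information.** Fix $\eta\in(0,1/2)$. For $t\le\tau d/2$, the pair
$$y^0=U+g^0\sqrt{2/(\tau d)},\qquad y=U+g/\sqrt t$$
is less informative than $\bar y$. For $N\le n$, let
$$\mathcal F_i=\sigma(y^0,Z_1,\dots,Z_i),\qquad\mathcal D=\mathcal F_N\vee\sigma(y),\qquad\Delta_{ab}=\operatorname{Cov}(u_a,u_b\mid\mathcal D).$$
Let $e(N,t)$ be the Bayes quadratic risk for $U$ given $\mathcal D$. It is bounded and nonincreasing in both arguments. It also satisfies the Gaussian channel identity $-\partial_te=\sum_{a,b}\mathbb E\|\Delta_{ab}\|_F^2$ (see [12, 22]).

Put $h=3d/\log^2d$. Averaging over $N\in[(1-\eta)n,n]$ and $t\in[\tau d/4,\tau d/2]$ yields a pair $(N,t)$ such that
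$$e(N-1,t)-e(N,t)\le\frac Cn,\qquad\sum_{a,b}\mathbb E\|\Delta_{ab}\|_F^2\le\frac Cd,\qquad e(N,t)-e(N,t+h)\le\frac{Ch}d.\tag{6.1}$$

Define
$$m=\mathbb E[u_1\mid\mathcal D],\qquad\xi=u_1-m,\qquad M_i=d\,\mathbb E[\xi\xi^\top\mid\mathcal F_i].$$
Then $(M_i)_{i\le N}$ is a martingale. Compare $m$ with the first column of $y$, whose noise is independent of $\mathcal F_i$. This gives $0\preceq M_i\preceq(d/t)\,\mathrm{Id}\preceq C\,\mathrm{Id}$.

**Step 2: the effect of one observation.** Let $i\le N$, and let $P$ be $\mathcal F_{i-1}$-measurable with $\|P\|\le C$. We show that, uniformly,
$$\frac1d\,\mathbb E\langle M_i-M_{i-1},PZ_iP^\top\rangle\ge\varepsilon^2\Big(\frac1{d^2}\mathbb E\langle P^\top M_{i-1},\Phi(P^\top M_{i-1})\rangle-o(1)\Big).\tag{6.2}$$

Put $v=P^\top\xi$, so that $d^{-1}\mathbb E\langle M_i,PZ_iP^\top\rangle=\mathbb E[v^\top Z_iv]$. Let $v^-$ be defined like $v$, with $Z_i$ removed from $\mathcal D$. The difference $\delta=v^--v$ is $\mathcal D$-measurable. By exchangeability and (6.1), $\mathbb E\|\delta\|^2\le C/n$. Since $\mathbb E[v\mid\mathcal D]=0$,
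$$\mathbb E[v^\top Z_iv]=\mathbb E[v^{-\top}Z_iv^-]-\mathbb E[\delta^\top Z_i\delta].$$
By (Z1), the last term is $o(d/(n\varepsilon^2))=o(\varepsilon^2)$. Given $\vartheta$, the matrix $Z_i$ is independent of $v^-$. We apply (Z2) and then replace $v^-$ by $v$, which gives
$$\mathbb E[v^\top Z_iv]=\frac{\varepsilon^2}2\sum_b\mathbb E[v^\top\mathcal I_b(u_bu_b^\top)v]+o(\varepsilon^2).$$

Now let $\Lambda_b'=\mathbb E[\mathcal I_b(u_bu_b^\top)\mid\mathcal F_0]$. The matrix $P^\top M_{i-1}P/d$ has nuclear norm $O(1)$ and Frobenius norm $O(d^{-1/2})$. Hence (Z2) and (B.1) give
$$\frac1d\,\mathbb E\langle M_{i-1},PZ_iP^\top\rangle=\frac{\varepsilon^2}2\sum_b\mathbb E[v^\top\Lambda_b'v]+o(\varepsilon^2).$$
By the Wick formula (B.2), the left side of (6.2) therefore equals
$$\varepsilon^2\sum_b\mathbb E\langle P^\top\Delta_{1b},\Phi_b(P^\top\Delta_{1b})\rangle+o(\varepsilon^2).$$
By (R3) and (6.1), each term with $b\ne1$ is at least $-o(1)$.

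By (R3) again, there is $\beta=o(d)$ such that $\Phi_+=\Phi+\beta\,\mathrm{Id}$ is positive semidefinite. Apply Jensen's inequality for $\Phi_+$ to the term $b=1$, conditionally on $\mathcal F_{i-1}$. This proves (6.2).

**Step 3: a Riccati inequality.** Let $\bar M=\mathbb EM_0$ and $\varrho=\rho_{H_1}(\bar M)/d$, so that $\varrho\le C$. We claim that
$$\varrho\le(1+o(1))/(1-\eta).\tag{6.3}$$
We may assume $\varrho\ge1$. By Lemma A.1, the map $\Phi_{\bar M^{1/2}H_1\bar M^{1/2}}$ has an eigenmatrix $B\succeq0$ with eigenvalue $\varrho d$ and $\|B\|_F^2=d$. Put $Y_0=\bar M^{1/2}B\bar M^{1/2}$ and $Y=\Phi(Y_0)/d$. Then, using (A.1),
$$0\preceq Y\preceq C\,\mathrm{Id},\qquad\bar M^{1/2}Y\bar M^{1/2}=\varrho B,\qquad\langle Y_0,\Phi Y_0\rangle=\varrho d^2.$$

Define $\chi_i=d^{-1}\mathbb E\|Y^{1/2}M_iY^{1/2}\|_F^2$. This sequence is bounded and nondecreasing, and $\chi_0\ge\varrho^2$ by Jensen's inequality. Put
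$$Q=M_{i-1}YM_{i-1},\qquad q=d^{-2}\,\mathbb E\langle Q,\Phi Q\rangle.$$
We use $\|D\|_F^2\ge2\langle D,F\rangle-\|F\|_F^2$ with
$$D=Y^{1/2}(M_i-M_{i-1})Y^{1/2},\qquad F=\frac{\varepsilon^2}d\,Y^{1/2}M_{i-1}Z_iM_{i-1}Y^{1/2}.$$
Bound the first term by (6.2) with $P=YM_{i-1}$, and the second by (Z3). Since $\varepsilon^4/d=1/n$,
$$\chi_i-\chi_{i-1}=d^{-1}\,\mathbb E\|D\|_F^2\ge(2q-q-o(1))/n.$$

Both $Q$ and $Y_0$ have Frobenius norm $O(\sqrt d)$. The Cauchy–Schwarz inequality for $\Phi_+$ thus gives
$$\langle Q,\Phi Q\rangle\ge\frac{\langle Q,\Phi Y_0\rangle^2}{\langle Y_0,\Phi Y_0\rangle}-o(d^2)=\frac{\langle Q,Y\rangle^2}\varrho-o(d^2).$$
As $\mathbb E\langle Q,Y\rangle=d\chi_{i-1}$, we get $q\ge\chi_{i-1}^2/\varrho-o(1)$. Hence $x_i=\chi_i/\varrho$ satisfies
$$\varrho\le x_0\le x_i\le C,\qquad x_i\ge x_{i-1}+(1-o(1))\,x_{i-1}^2/n.$$
Since $x\mapsto-1/x$ is increasing, $1/x_{i-1}-1/x_i\ge(1-o(1))/n$. Summing over $i\le N$ gives $1/\varrho\ge(1-o(1))N/n$, which is (6.3).

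By homogeneity of $\rho$,
$$\mathbb E\|\xi\|^2=\operatorname{tr}\bar M/d\le\sqrt\varrho\,\Gamma(H_1)/\sqrt d.$$
Letting $\eta\to0$ proves the claim.

**Step 4: removing the prior and the side information.** The family is dominated. Estimators with values in a fixed closed ball therefore form a convex weak-$*$ compact set, on which each risk is convex and lower semicontinuous. By the minimax theorem [13], a single bounded estimator $\hat u(Z_1,\dots,Z_n,\bar y)$ has risk at most $\Gamma(H_1)/\sqrt d+o(1)$ for every $\vartheta$.

Let $C_0\ge1$ bound $\|U\|_F^2$. The likelihood ratio of $\bar y$ with respect to $g/\sqrt{\tau d}$, evaluated at $\bar y$, is $\exp(\tau d\|U\|_F^2/2+\sqrt{\tau d}\langle U,g\rangle)$. It is at most $e^{C_0\tau d}$ with probability $1-o(1)$.

Draw $\lfloor e^{2C_0\tau d}\rfloor$ independent copies of $g/\sqrt{\tau d}$. Rejection sampling with the threshold $e^{C_0\tau d}$ selects one of them, independently of the $Z_i$, whose law is within $o(1)$ of that of $\bar y$ in total variation. The selection depends on $U$, but the draws do not. Let $\mathcal L$ be the list of the values of $\hat u$ at all the draws, and rename $2C_0\tau$ as $\tau$. $\square$

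### 6.2 Proof of Theorem 3.2

Fix small $\eta,\tau>0$. Split the sample into three small parts of size $\lfloor\eta n\rfloor$ and a main part of size $n'$. Put $\varepsilon'=(d/n')^{1/4}$. We use the space $\mathcal T$ and the matrices $H_j^\perp$ of Lemma A.2.

**Step 1: lists.** By $(\mathbf H_{\mathcal S})$, for $G\in\mathcal G_n(c)$ the ratio $L_G=d\mathbb P_G/d\mathbb P_0$ satisfies, in $L^2(\mathbb P_0)$,
$$L_G=g_G+\frac12\sum_l\Big\langle H_l,\int tt^\top dG_l\Big\rangle+o(\varepsilon^2),\qquad g_G\in\mathcal T,\qquad L_G-1=O(\varepsilon).\tag{6.4}$$
Suppose that $G_l$ has $r_l+1$ atoms and barycenter $\bar t_l$, so that $\sum_lr_l\le r$. Write $\int(t-\bar t_l)(t-\bar t_l)^\top dG_l$ as a sum of $r_l$ matrices $\varepsilon'^2uu^\top$, and call these vectors $u$ the *spreads* of cluster $l$. The spreads and the vectors $\sqrt{\pi_l}\,\bar t_l/\varepsilon'$ form at most $k$ bounded columns, each attached to a cluster. We pad them with zeros.

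Fix $j$ and let $Z=H_j^\perp\mathbf 1\{\|H_j^\perp\|_F\le d\varepsilon^{-3/2}\}$. We check (Z1)–(Z3) for the matrices $H_l^\perp$, with any spread of cluster $j$ in the role of $u_1$.

Condition (Z1) is clear. Since $\mathbb E_0\|H_j^\perp\|_F^4\le Cd^4$, truncation occurs with $\mathbb P_0$-probability $O(\varepsilon^6)$. For a unit vector $v$, the variable $v^\top(H_j^\perp-Z)v$ then has $L^1(\mathbb P_0)$ norm $O(\varepsilon^{9/2})$ and $L^2(\mathbb P_0)$ norm $O(\varepsilon^{3/2})$. Its $\mathbb P_G$-mean is thus $O(\varepsilon^{5/2})$, and (Z2) follows from (6.4) and $H_j^\perp\perp\mathcal T$. Truncation can only decrease $\operatorname{tr}(QZQZ)$, and passing from $\mathbb P_0$ to $\mathbb P_G$ costs $O(\varepsilon d^2)$. This gives (Z3).

Apply Proposition 2.2 to the main part, for each of the finitely many allocations $(r_l)$ and each spread. Form all spans of at most $r$ listed vectors. We obtain at most $e^{C\tau d}$ subspaces $V$, with $C$ independent of $\tau$, such that for every $j$
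$$\mathbb E_G\min_V\int\operatorname{dist}^2(t-\bar t_j,V)\,dG_j\le r_j\,\Gamma(H_j)/\sqrt{n'}+o(\varepsilon^2).\tag{6.5}$$

**Step 2: selection.** On the first small part, apply Lemma A.3 to the statistics $f_{j,v,1}$. This estimates $\pi_j\bar t_j$ within $O(\varepsilon^2)$, with probability $1-o(1)$. Add this estimate to every $V$. Then (6.5) holds with $t$ in place of $t-\bar t_j$.

On the second small part, use Lemma A.3 and the statistics $f_{j,v,2}$ to estimate $\int\|\Pi_Vt\|^2dG_j$ for all $V$, where $\Pi_V$ is the orthogonal projection. With probability $1-o(1)$, all errors are at most $(C\sqrt{\tau/\eta}+o(1))\varepsilon^2$. Let $V_j$ maximize the estimate. All the losses involved are $O(\varepsilon^2)$, so
$$\mathbb E_G\sum_j\int\operatorname{dist}^2(t,V_j)\,dG_j\le\frac r{\sqrt{n'}}\max_j\Gamma(H_j)+\big(C\sqrt{\tau/\eta}+o(1)\big)\varepsilon^2,\tag{6.6}$$
with $C$ independent of $\tau$ and $\eta$.

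**Step 3: the low-dimensional fit.** Let $\nu_j$ be the law of $\Pi_{V_j}t/\varepsilon$ under $G_j/\pi_j$. It has at most $r+1$ atoms, in a ball of radius $c$ and dimension at most $r+1$.

On the last part, average $f_{j,v,p}/(w_j\varepsilon^p)$ for $v\in V_j$ and $1\le p\le2r+1$. This estimates the $p$th moment of $\nu_j$ along $v$ with error
$$o(1)+O_{\mathbb P}(n^{-1/2}\varepsilon^{-2r-1})=o_{\mathbb P}(1),$$
by the assumption on $d$. Choose measures $\hat\nu_j$ on these balls, with at most $k$ atoms in total, that best fit the moments of Lemma A.4. Then $\mathbb EW_2^2(\hat\nu_j,\nu_j)=o(1)$.

The averages of $f_{j,v,0}$, projected on the simplex, satisfy $\mathbb E|\hat\pi_j-\pi_j|=o(\varepsilon^2)$. Let $\hat G$ give mass $\hat\pi_j$ to the law of $\theta_j+\varepsilon x$ with $x\sim\hat\nu_j$. By the triangle inequality, its risk exceeds the right side of (6.6) by at most $o(\varepsilon^2)$. Finally, let $\tau\to0$ and then $\eta\to0$, and take a diagonal sequence. $\square$

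### 6.3 Proof of Theorem 3.3

Here $d\varepsilon^2\to\infty$, since $d\gg n^{1/3}$. Fix small $\eta,\tau>0$. We use four small parts of size $\lfloor\eta n\rfloor$ and a main part of size $n'$, with $\varepsilon'=(d/n')^{1/4}$. Put $X'=A^{-1}X$ and $\theta'=A^{-1}\theta$.

Approximate the score $-\phi'/(I_\phi\phi)$ in $L^2(\phi)$ and normalize. This gives a smooth function $\psi$, constant outside a compact set, such that
$$\mathbb E\psi(\zeta_1)=0,\qquad\mathbb E\psi'(\zeta_1)=1,\qquad\sigma^2:=\mathbb E\psi(\zeta_1)^2\le1/I_\phi+\eta.$$

**Step 1: heavy coordinates.** Let $\alpha\to0$ so slowly that $\alpha\varepsilon^2\gg\sqrt{\log n/n}$ and $\alpha d\varepsilon^2\to\infty$. On the first part, Lemma A.3 estimates every $\int\theta_l'^2dG$ within $C\sqrt{\log n/n}$, with probability $1-O(1/n)$. Call $l$ *heavy* if its estimate exceeds $\alpha\varepsilon^2$, and *light* otherwise. On this event there are $o(d)$ heavy coordinates, and light ones satisfy $\int\theta_l'^2dG\le2\alpha\varepsilon^2$.

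Define a vector $S$ and a diagonal matrix $D$ by
$$(S_l,D_{ll})=\begin{cases}\big(\psi(X_l'),\ \psi(X_l')^2\big)&\text{if $l$ is light},\\ \big(X_l',\ \operatorname{Var}\zeta_1\big)&\text{if $l$ is heavy}.\end{cases}$$
Let $\mu(\theta)=A\,\mathbb E_\theta S$ and $\Omega=\int\mu\mu^\top dG$.

We have $\mathbb E\psi(x+\zeta_1)=x+O(x^2)$. For an atom $\theta$ of weight $w$, we also have $w\sum_{l\text{ light}}\theta_l'^4\le2\alpha\varepsilon^2\|\theta'\|^2$. Therefore, with $Z^0=A(SS^\top-D)A^\top$,
$$\int\|\mu(\theta)-\theta\|^2dG=o(\varepsilon^2),\qquad\|\mathbb E_GZ^0-\Omega\|=o(\varepsilon^2).\tag{6.7}$$

**Step 2: strong directions.** For unit $v$, the variable $v^\top Z^0v$ has bounded variance. On the second part, Lemma A.3 gives $\hat\Omega$ with $\|\hat\Omega-\Omega\|\le C\varepsilon^2$, with probability $1-e^{-d}$. Let $\Pi$ be the projection orthogonal to the $k$ top eigenvectors of $\hat\Omega$. Since $\Omega$ has rank at most $k$, we get $\|\Pi\Omega\Pi\|\le2C\varepsilon^2$. Hence
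$$\Pi\Omega\Pi=\varepsilon'^2\sum_{b\le k}u_bu_b^\top$$
with bounded $u_b$, where the first $k-1$ terms give the covariance of $\Pi\mu(\theta)$ under $G$.

We condition on the first two parts and restrict attention to those $G$ for which the inequalities of Steps 1 and 2 hold.

**Step 3: lists.** Let $K=(\sigma^2AA^\top)^{-1}$, and let every $H_b$ equal $xx^\top-K$ with $x\sim N(0,K)$. This family is regular, and
$$\Phi_{H_1}(B)=\langle K,B\rangle K+KB^\top K,\qquad\tfrac12\mathbb E[(u^\top H_1u)H_1]=Kuu^\top K.$$
In particular, $\Gamma(H_1)\sim\sigma^2\|AA^\top\|_F$. Take
$$Z=K\Pi Z^0\Pi K\ \mathbf 1\{\|S\|^2\le d\varepsilon^{-3/2}\}.$$

Condition (Z1) is clear. Given $\theta$, the variable $\|S\|^2$ has mean and variance $O(d)$. Truncation therefore has probability $O(\varepsilon^3/d)=o(\varepsilon^4)$, and (Z2) follows from (6.7) and the Cauchy–Schwarz inequality.

For (Z3), let $B=A^\top\Pi KQK\Pi A$. Then
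$$\operatorname{tr}(QZQZ)\le\|B^{1/2}(SS^\top-D)B^{1/2}\|_F^2\le(S^\top BS+C\sqrt d)^2.$$
Light coordinates have variance $\sigma^2+O(|\theta'_l|)$. So, given $\theta$, the variable $S^\top BS$ has variance $O(d)$ and mean $\sigma^2\operatorname{tr}B+o(d)=\langle K,Q\rangle+o(d)$. This gives (Z3).

Apply Proposition 2.2 to each of $u_1,\dots,u_{k-1}$. Form the spans of $k-1$ listed vectors, together with $\ker\Pi$ and the sample mean of the first part. This mean has mean squared error $O(\varepsilon^4)$. The failure probabilities in Steps 1 and 2 are $o(\varepsilon^2)$, and the loss is bounded. Using (6.7), we obtain $e^{C\tau d}$ subspaces of dimension at most $2k$ such that
$$\mathbb E_G\min_V\int\operatorname{dist}^2(\theta,V)\,dG\le(k-1)\sigma^2\|AA^\top\|_F/\sqrt{n'}+o(\varepsilon^2).$$

**Step 4: conclusion.** By Appendix A.4, each $(v^\top\theta)^p$ has an unbiased estimator with bounded variance. On the third part, select a subspace $V$ as in Section 6.2. This costs $C\sqrt{\tau/\eta}\,\varepsilon^2$, outside an event of probability at most $e^{-\tau d}=o(\varepsilon^2)$.

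On the fourth part, fit a $k$-atomic measure on $V\cap B(0,R)$ to the moments of the projection of $G$. By Lemma A.4, its squared $W_2$ risk for that projection is $O(n^{-1/(2k-1)})=o(\varepsilon^2)$. Apply the triangle inequality, then let $\tau\to0$ and $\eta\to0$. $\square$

## Appendix A: Technical results

### A.1 Tensor bounds and proof of Lemma 2.1

For two members $H_1,H_b$ of a regular family, define
$$T(a,x,y,z)=\mathbb E[(a^\top H_1x)(y^\top H_bz)].$$
By (R1), $T$ is bounded on unit vectors. The singular value decomposition then gives
$$\|\Phi_b(B)\|+\|\mathcal I_b(B)\|\le C\|B\|_1.\tag{A.1}$$
Next, $\|T\|_F^2=\mathbb E[\langle H_1,H_1'\rangle\langle H_b,H_b'\rangle]$. For a unit vector $a$,
$$\|T(a,\cdot,\cdot,\cdot)\|_F^2=\mathbb E[\langle H_1a,H_1'a\rangle\langle H_b,H_b'\rangle],$$
and $\mathbb E\langle H_1a,H_1'a\rangle^2=\|\Phi_1(aa^\top)\|_F^2\le Cd$. The Cauchy–Schwarz inequality and (R2) yield
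$$\|T\|_F^2\le Cd^2,\qquad\|T(a,\cdot,\cdot,\cdot)\|_F^2\le Cd^{3/2}.\tag{A.2}$$
The second bound holds with $a$ in any of the four positions.

**Lemma A.1.** *For every square integrable symmetric $H$, $\|\Phi_H\|$ is an eigenvalue of $\Phi_H$ with a positive semidefinite eigenmatrix.*

*Proof.* Write $B=\sum_i\sigma_ia_ib_i^\top$, and set $B_1=\sum_i\sigma_ia_ia_i^\top$ and $B_2=\sum_i\sigma_ib_ib_i^\top$. Then
$$|\langle B,\Phi_HB\rangle|=\Big|\sum_{i,j}\sigma_i\sigma_j\,\mathbb E(a_i^\top Ha_j)(b_i^\top Hb_j)\Big|\le\langle B_1,\Phi_HB_1\rangle^{1/2}\langle B_2,\Phi_HB_2\rangle^{1/2}.$$
The three matrices have the same Frobenius norm. So the Rayleigh quotient reaches $\|\Phi_H\|$ at a positive semidefinite matrix. $\square$

*Proof of Lemma 2.1.* By (A.2), $\|\Phi_H\|\le Cd$. Taking $\Sigma$ proportional to $\mathrm{Id}$ gives $\Gamma(H)\ge\sqrt d/C$.

Expanding in an eigenbasis of $\Sigma$ and using (R1),
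$$\rho_H(\Sigma)\|\Sigma\|_F^2\ge\langle\Sigma^2,\Phi_H\Sigma^2\rangle\ge\|\Sigma\|_F^4/C.$$
So $\rho_H(\Sigma)\le1$ implies $\|\Sigma\|_F\le C$ and $\operatorname{tr}\Sigma\le C\sqrt d$. Setting to zero the eigenvalues above $a/\sqrt d$ does not increase $\rho_H$, and removes at most $C\sqrt d/a$ from the trace. This proves the first assertion.

For the second, note that $|\rho_H(\Sigma)-\rho_{\tilde H}(\Sigma)|=o(1)$ when $\|\Sigma\|\le a/\sqrt d$, and let $a\to\infty$.

In the third case, the same estimate gives $\rho_H(\Sigma)=\|J^{1/2}\Sigma J^{1/2}\|_F^2+o(1)$. Moreover $\operatorname{tr}\Sigma\le\|J^{-1}\|_F\|J^{1/2}\Sigma J^{1/2}\|_F$, with equality at $\Sigma=J^{-2}/\|J^{-1}\|_F$. This matrix has norm $O(d^{-1/2})$. $\square$

### A.2 The nuisance parameters

Let $\mathcal T\subset L^2(\mathbb P_0)$ be the span of the $\ell_j$ and of the coordinates of the $s_j$. It contains the constants. Let $H_j^\parallel$ be the entrywise projection of $H_j$ on $\mathcal T$, and let $H_j^\perp=H_j-H_j^\parallel$.

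**Lemma A.2.** *Under $(\mathbf H_{\mathcal S})$, $(\mathbf H_{\mathcal I})$ and $(\mathbf H_{\mathcal D})$, the families $(H_j)$ and $(H_j^\perp)$ are regular, and $\Gamma(H_j^\perp)\sim\Gamma(H_j)$.*

*Proof.* Let $t\to0$ in $(\mathbf H_{\mathcal S})$ and $(\mathbf H_{\mathcal I})$. For $g=\sum_l(\alpha_l\ell_l+a_l^\top s_l)\in\mathcal T$, we find
$$\mathbb E_0[gf_{j,v,0}]=\alpha_j,\qquad\mathbb E_0[gf_{j,v,1}]=v^\top a_j,\qquad\mathbb E_0[gf_{j,v,2}]=0,\qquad\mathbb E_0[f_{j,v,2}H_j]=2vv^\top.$$
The first two identities give $\|g\|_{L^4}\le C\|g\|_{L^2}$ on $\mathcal T$. The upper bound in (R1) follows for $H_j^\parallel$ and $H_j^\perp$.

Given unit vectors with $a^\top b\ge0$, take $v=(a+b)/\|a+b\|$. Then $\mathbb E_0[f_{j,v,2}\,a^\top H_j^\perp b]=1+a^\top b\ge1$. This gives the lower bound in (R1) for $H_j^\perp$, and hence for $H_j$.

The map $B\mapsto\mathbb E_0[\langle H_j,B\rangle H_j]$ has Frobenius norm $O(d)$ by (R2). It is the sum of the positive semidefinite maps associated with $H_j^\perp$ and $H_j^\parallel$. This gives (R2) for $H_j^\perp$. The map associated with $H_j^\parallel$ has rank $O(d)$, so its trace satisfies $\mathbb E_0\|H_j^\parallel\|_F^2\le Cd^{3/2}$.

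Suppose that $\mathbb E_0[H_j^\parallel BH_l^\parallel]=\lambda B$ with $\|B\|_F=1$. As in (A.1), $|\lambda|\,\|B\|\le C\sqrt d$. Also $|\lambda|\le C\|B\|^2d^{3/2}$. Hence $|\lambda|\le Cd^{5/6}$, and
$$\|\mathbb E_0[H_j\otimes H_l]-\mathbb E_0[H_j^\perp\otimes H_l^\perp]\|=o(d).$$
This gives (R3) and, by Lemma 2.1, the last assertion. $\square$

### A.3 Two estimation tools

**Lemma A.3.** *Consider at most $e^m$ statistics of bounded variance, with $m\ge1$, and a sample of size $N\ge Cm$. Their means can be estimated simultaneously within $C\sqrt{m/N}$, with probability $1-e^{-m}$.*

*Proof.* Take medians of means over $\lceil16m\rceil$ blocks, and apply the inequalities of Chebyshev and Hoeffding. $\square$

Applied to a $1/4$-net of the sphere, this lemma estimates a vector or a symmetric matrix from statistics for its linear or quadratic forms. The error in norm is $C\sqrt{d/N}$ plus a multiple of the largest bias.

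The next lemma is a version of the moment comparisons in [11, 16, 25, 26].

**Lemma A.4.** *Let $\nu,\nu'$ have at most $m$ atoms in the ball $B(0,R)$ of $\mathbb R^q$. There is a finite set $\mathcal V$ of unit vectors, depending only on $(m,q)$, such that*
$$W_2(\nu,\nu')^{2m-1}\le C\delta,\qquad\delta=\max_{p\le2m-1}\max_{v\in\mathcal V}\Big|\int(v^\top x)^p\,d(\nu-\nu')\Big|.$$

*Proof.* Choose $\mathcal V$ so that its $p$th powers span the forms of degree $p$, for each $p\le2m-1$. Moment differences in every direction are then $O(\delta)$. With positive probability, a random direction preserves all distances between the atoms up to a factor depending on $(m,q)$. So we may assume that $q=1$.

Let $\gamma$ be the length of a gap between consecutive atoms of $\nu+\nu'$. Let $f$ be a smooth step across this gap, with $\|f^{(p)}\|_\infty\le C\gamma^{-p}$. Its Newton interpolant at the atoms has degree at most $2m-1$ and coefficients $O(\gamma^{1-2m})$.

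The mass that crosses the gap under the monotone coupling is thus $|\int f\,d(\nu-\nu')|\le C\delta\gamma^{1-2m}$. Summing over the gaps gives $W_{2m-1}^{2m-1}\le C\delta$. Finally, $W_2\le W_{2m-1}$ for $m\ge2$, and the case $m=1$ is trivial. $\square$

### A.4 Proof of Proposition 3.1

*Location mixtures.* Let $s=-\phi'/\phi$. The ratio $\phi(\zeta_1-x)/\phi(\zeta_1)$ equals $\exp(xs(\zeta_1)+O(x^2))$ and has mean one, so $s(\zeta_1)$ is sub-Gaussian. By dominated convergence, this ratio is
$$1+xs+\tfrac{x^2}2(s^2-s')+o(x^2)\quad\text{in }L^2(\phi).$$

Expand the product over the coordinates into orthogonal terms. Those involving three or more coordinates have total $L^2$ norm $O(\|t\|^3)$. We obtain the expansion in $(\mathbf H_{\mathcal S})$ under $\mathbb P_{\theta_j}$, with score $g_j=A^{-\top}s(\zeta)$ and second-order term $g_jg_j^\top-J_j$. Here $J_j=A^{-\top}\operatorname{diag}(s'(\zeta))A^{-1}$ is bounded in norm. By independence, for every matrix $B$,
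$$\|g_j^\top Bg_j-\langle J,B\rangle\|_{L^4(\mathbb P_{\theta_j})}+\|\langle J_j-J,B\rangle\|_{L^4(\mathbb P_{\theta_j})}\le C\|B\|_F.\tag{A.3}$$

Relative to $\mathbb P_0$, we have $s_j=\ell_jg_j$ and $H_j=\ell_j(g_jg_j^\top-J_j)$. Moreover, $\mathbb E_0[\ell_j^pF]\le\kappa^{p-1}\mathbb E_{\theta_j}F$ for $F\ge0$. This gives $(\mathbf H_{\mathcal S})$. It also gives $\mathbb E_0\langle H_j,B\rangle^2\le C\|B\|_F^2$, and hence (R2).

In $\mathbb E_0[H_j\otimes H_l]$, the term containing $g_jg_j^\top\otimes g_lg_l^\top$ is positive semidefinite, and the other three have bounded norm. This gives (R3). By (A.3),
$$\langle B,\Phi_{H_j}B\rangle=\mathbb E_{\theta_j}[\ell_j(g_j^\top Bg_j)^2]+O(\|B\|_F^2)=(\mathbb E_{\theta_j}\ell_j)\langle J,B\rangle^2+O(\sqrt d\,\|B\|_F^2).$$
Since $\mathbb E_{\theta_j}\ell_j=1+\chi^2(\mathbb P_{\theta_j}\|\mathbb P_0)$, Lemma 2.1 gives the value of $\Gamma(H_j)$.

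It remains to check $(\mathbf H_{\mathcal I})$. The map $q\mapsto\mathbb E\,q(\cdot+A\zeta)$ is unipotent on polynomials of bounded degree in boundedly many unit linear forms. Its inverse has bounded coefficients. Each such polynomial with bounded coefficients therefore has an unbiased estimator whose variance is bounded for bounded $\theta$.

Apply this to $(v^\top(\theta-\theta_j))^pq_j(\theta)$, where $q_j(\theta_l+t)=\mathbf 1_{l=j}+O(\|t\|^{2r+2})$. Such a $q_j$ is given by Hermite interpolation along a direction that separates the $\theta_l$.

*Regressions.* Let $e$ be the residual at $\theta_1$. Then
$$L_{\theta_1+t}=\exp\big(e\,x^\top t-(x^\top t)^2/2\big),\qquad H_1=(e^2-1)xx^\top.$$
Assumption $(\mathbf H_{\mathcal S})$ is a Taylor expansion in two Gaussian variables, and (R2) follows from $\mathbb E(x^\top x')^4\le Cd^2$. We have
$$\Phi_{H_1}(B)=2\langle J,B\rangle J+2J(B+B^\top)J,$$
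which gives (R3) and the value of $\Gamma$. For $(\mathbf H_{\mathcal I})$, take $f=\mathrm{He}_p(e)\,\sigma^p\,\mathrm{He}_p(v^\top J^{-1}x/\sigma)/p!$ with $\sigma^2=v^\top J^{-1}v$. Its mean is $(v^\top t)^p$. $\square$

## Appendix B: A Wick formula for posterior distributions

The posterior distribution in Section 6.1 need not be close to a Gaussian one. We show that the quartic form $T$ nevertheless obeys Wick's formula on average.

**Lemma B.1.** *In the setting of Section 6.1, assume (6.1) and let $\Lambda_b'=\mathbb E[\mathcal I_b(u_bu_b^\top)\mid\mathcal F_0]$. Then*
$$\mathbb E\|\mathcal I_b(u_bu_b^\top)-\Lambda_b'\|_F^2\le C\sqrt d.\tag{B.1}$$
*Moreover, uniformly over $\mathcal F_N$-measurable $P$ with $\|P\|\le C$, the vector $v=P^\top\xi$ satisfies*
$$\mathbb E[v^\top\mathcal I_b(u_bu_b^\top)v]=\mathbb E[v^\top\Lambda_b'v]+2\,\mathbb E\langle P^\top\Delta_{1b},\Phi_b(P^\top\Delta_{1b})\rangle+o(1).\tag{B.2}$$

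*Proof.* **Concentration.** Let $y_b^0$ be the $b$th column of $y^0$. Estimate $\mathcal I_b(u_bu_b^\top)$ by $\mathcal I_b(y_b^0y_b^{0\top}-2\,\mathrm{Id}/(\tau d))$. The error has a part that is linear in the Gaussian noise and a centered quadratic part. By (A.2), their mean squared norms are at most $Cd^{3/2}/d$ and $Cd^2/d^2$. The conditional expectation does at least as well, which proves (B.1).

Let $\Lambda=\mathbb E[\Phi_b(vu_b^\top)\mid\mathcal D]=\Phi_b(P^\top\Delta_{1b})$. We claim that
$$\mathbb E\|\Phi_b(vu_b^\top)-\Lambda\|_F^2\le Cd^{3/4}.\tag{B.3}$$
Write $v=P^\top u_1-P^\top m$. The noise of $y$ is independent of $(U,P)$. So the previous argument, applied to $y_1y_b^\top-\mathbf 1_{b=1}\mathrm{Id}/t$, shows that $\Phi_b(P^\top u_1u_b^\top)$ has mean conditional variance $O(\sqrt d)$ given $\mathcal D$.

The conditional variance of $\Phi_b(P^\top mu_b^\top)$ is $\langle B,\Delta_{bb}\rangle$, where $B$ is the Gram matrix of the linear map $x\mapsto\Phi_b(P^\top mx^\top)$. By (A.1), $\|B\|\le Cd$. By (A.2), $\operatorname{tr}B\le Cd^{3/2}$. Hence $\|B\|_F\le Cd^{5/4}$, and (6.1) gives $\mathbb E\langle B,\Delta_{bb}\rangle\le Cd^{3/4}$. This proves (B.3).

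**The remainder can be computed from very noisy data.** We have
$$T(\cdot,x,z,z')=\Phi_b(xz^\top)z'=\Phi_b(xz'^\top)z=\mathcal I_b(zz'^\top)x.$$
Define
$$\mathcal N(x,z,z')=T(\cdot,x,z,z')-\Lambda(z+z')-\Lambda_b'x,\qquad\mathcal N_0=\mathcal N(v,u_b,u_b).$$
By (A.1), $\|\mathcal N_0\|\le C$.

Draw three fresh copies $U^{(l)}=U+g^{(l)}\log d/\sqrt d$, with $g^{(l)}$ independent standard Gaussian matrices. Let $\mathcal D'$ be generated by $\mathcal D$ and these copies. The vector
$$\tilde{\mathcal N}=\mathcal N\big(P^\top(u_1^{(1)}-m),\,u_b^{(2)},\,u_b^{(3)}\big)$$
is $\mathcal D'$-measurable. Expand $\tilde{\mathcal N}-\mathcal N_0$ in the three independent noises.

- The linear terms have coefficients $\Phi_b(vu_b^\top)-\Lambda$ and $(\mathcal I_b(u_bu_b^\top)-\Lambda_b')P^\top$. By (B.1) and (B.3), their mean squared norm is $O(d^{-1/4}\log^2d)$.
- By (A.2), the bilinear terms contribute $O(d^{-1/2}\log^4d)$ and the trilinear term contributes $O(d^{-1}\log^6d)$.

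Hence $\mathbb E\|\mathcal N_0-\mathbb E[\mathcal N_0\mid\mathcal D']\|^2=o(1)$.

**Conclusion.** The three copies amount to raising $t$ by $h$. By (6.1), $\mathbb E\|\mathbb E[v\mid\mathcal D']\|^2=o(1)$. Therefore
$$\mathbb E[v^\top\mathcal N_0]=\mathbb E\big[\mathbb E[v\mid\mathcal D']^\top\,\mathbb E[\mathcal N_0\mid\mathcal D']\big]+o(1)=o(1).$$
This is (B.2), since $\mathbb E[v^\top\Lambda u_b\mid\mathcal D]=\langle P^\top\Delta_{1b},\Lambda\rangle$. $\square$

## Appendix C: Proof of the lower bound

Choose $j$ maximizing $\Gamma(H_j)$, and write $H=H_j$. Fix $a\ge1$ and $\eta\in(0,1/2)$. Take $\Sigma$ as in Lemma 2.1, and put
$$S=(1-\eta)\sqrt d\,\Sigma,\qquad\tilde H=S^{1/2}HS^{1/2}.$$
Then $\|S\|\le a$ and $\|\Phi_{\tilde H}\|\le(1-\eta)^2d$. The tensor $\tilde T$ associated with $\tilde H$ satisfies (A.2).

For a standard Gaussian $d\times r$ matrix $g$, define
$$U=S^{1/2}g/\sqrt d,\qquad B(g)=\frac1{2d}\,\mathbb E_0\big[\langle\tilde H,gg^\top-r\,\mathrm{Id}\rangle\tilde H\big].$$

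### C.1 A spectral estimate

**Lemma C.1.** *We have $\mathbb E\|B(g)\|_F^2\le C$ and $\mathbb P(\|B(g)\|>1-\eta)\to0$.*

*Proof.* The first moment equals $r\|\tilde T\|_F^2/(2d^2)$, which is bounded by (A.2).

For even $p\ge4$, expand $(2d)^p\,\mathbb E\operatorname{tr}B(g)^p$ by Wick's formula. We get $p$ copies of $\tilde T$ arranged on a cycle, each with two further indices. These indices are paired, and by centering no copy is paired with itself. There are two kinds of pairings.

Suppose first that every two neighbors on the cycle are joined by the pairing. There are $2^p$ such pairings, and each contributes $r\operatorname{tr}\Phi_{\tilde H}^p$.

Otherwise, some two neighbors share exactly one index. By (A.2), their contraction has Frobenius norm at most $Cd^{3/4}\cdot d$. A complete contraction of tensors without loops is bounded by the product of their Frobenius norms. So the contribution is $O(d^{7/4}d^{p-2})=o(d^p)$.

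Since $\operatorname{tr}\Phi_{\tilde H}^p\le\|\Phi_{\tilde H}\|^{p-2}\|\tilde T\|_F^2$, we obtain
$$\mathbb E\operatorname{tr}B(g)^p\le C(1-\eta)^{2p-4}+o(1),$$
with $C$ independent of $p$. Apply Markov's inequality and let $p\to\infty$. $\square$

### C.2 The prior

Condition $g$ on the event
$$\mathcal E=\Big\{\|B(g)\|\le1-\eta,\quad\|B(g)\|_F^2\le\sqrt d,\quad\big|\|U\|_F^2-r\operatorname{tr}S/d\big|\le d^{-1/4}\Big\},$$
whose probability tends to one.

Let $x_0,\dots,x_r\in\mathbb R^r$ be the vertices of a simplex whose uniform distribution is centered with identity covariance. Obtain $G_U$ from $G_0$ by splitting the atom $\theta_j$ into $r+1$ equal parts, located at
$$\theta_j+t_i,\qquad t_i=\varepsilon Ux_i/\sqrt{w_j}.$$
The quantity $\operatorname{tr}S/d$ is bounded independently of $a$ and $\eta$. So $G_U\in\mathcal G_n(c_0)$ for a constant $c_0$ independent of $a$ and $\eta$. By $(\mathbf H_{\mathcal S})$,
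$$L_{G_U}=1+\tfrac{\varepsilon^2}2\langle H,UU^\top\rangle+o(\varepsilon^2)\quad\text{in }L^2(\mathbb P_0).$$

The variable $\langle H,rS/d\rangle$ is centered and bounded in $L^4(\mathbb P_0)$. Truncate it at $1/\varepsilon$, recenter it, and call the result $h$. Let $\mathbb Q$ have density $q=1+\varepsilon^2h/2$ with respect to $\mathbb P_0$. Then $q=1+O(\varepsilon)$ uniformly, and
$$L_{G_U}-q=\frac{\varepsilon^2}{2d}\langle\tilde H,gg^\top-r\,\mathrm{Id}\rangle+o(\varepsilon^2)\quad\text{in }L^2(\mathbb P_0).$$

Let $\mathcal R_U=d\mathbb P_{G_U}^{\otimes n}/d\mathbb Q^{\otimes n}$. For $g,g'\in\mathcal E$,
$$\mathcal K(g,g'):=\mathbb E_{\mathbb Q}[\mathcal R_U\mathcal R_{U'}]=\Big(1+\mathbb E_0\frac{(L_{G_U}-q)(L_{G_{U'}}-q)}q\Big)^n\le e^{\frac12\langle gg^\top-r\mathrm{Id},\,B(g')\rangle+o(d)}.$$
For $g'\in\mathcal E$, we have $\|(1+\eta)B(g')\|\le1-\eta^2$. Gaussian integration in $g$ therefore gives
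$$\mathbb E\,\mathcal K^{1+\eta}\le e^{C\sqrt d+o(d)}=e^{o(d)}\tag{C.1}$$
for two independent draws from the prior.

### C.3 No direction can be estimated

Let $u$ be a column of $U$, and let $\hat w$ be any unit vector computed from the sample. For an integer $m$, the Cauchy–Schwarz inequality gives
$$\mathbb E(u^\top\hat w)^{2m}=\mathbb E_{\mathbb Q}\big\langle\mathbb E_U[\mathcal R_Uu^{\otimes2m}],\hat w^{\otimes2m}\big\rangle\le\big(\mathbb E[(u^\top u')^{2m}\mathcal K]\big)^{1/2}.$$
Before conditioning $g$ on $\mathcal E$, the variable $u^\top u'$ is, for fixed $g'\in\mathcal E$, centered Gaussian with variance at most $C/d$. By Hölder's inequality and (C.1), the right side is at most $e^{o(d)}(Cm/d)^{m/2}$.

Take $m=\lceil\delta d\rceil$ and apply Jensen's inequality. This gives $\mathbb E(u^\top\hat w)^2\le C\sqrt\delta+o(1)$ for every $\delta>0$. Hence
$$\sup_{\hat w}\mathbb E\|U^\top\hat w\|^2=o(1).\tag{C.2}$$

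### C.4 End of the proof of Theorem 4.1

Let $\hat G$ be any estimator, and let $(\theta,\hat\theta)$ be a coupling of $G_U$ and $\hat G$. Put $t=\theta-\theta_j$ if $\theta$ is one of the split atoms, and $t=0$ otherwise. Put
$$x=(\hat\theta-\theta_j)\,\mathbf 1\{\|\hat\theta-\theta_j\|\le1/(3\kappa)\}.$$
The atoms of $G_0$ are separated, so $\|\theta-\hat\theta\|\ge\|t-x\|$ for large $n$.

The second moment matrix of $x$ depends only on $\hat G$. Write it as $\lambda\hat M$, with $\lambda\ge0$, $\hat M\succeq0$ and $\operatorname{tr}\hat M=1$. Under the coupling, $\|t\|^2$ has mean $\varepsilon^2\|U\|_F^2$, and $t^\top x$ has mean at most $(\lambda\sum_it_i^\top\hat Mt_i)^{1/2}$. Minimizing over $\lambda$ gives
$$W_2^2(\hat G,G_U)\ge\varepsilon^2\|U\|_F^2-\sum_it_i^\top\hat Mt_i.$$

The matrix $\hat M$ is an average of matrices $\hat w\hat w^\top$ with $\hat w$ a unit vector. By (C.2), the last sum has expectation $o(\varepsilon^2)$. The Bayes risk is therefore at least
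$$\varepsilon^2\big(r\operatorname{tr}S/d-o(1)\big)\ge\frac{r(1-\eta)\big(\Gamma(H)-C\sqrt d/a\big)}{\sqrt n}-o(\varepsilon^2).$$
Since $\Gamma(H)\asymp\sqrt d$, letting $a\to\infty$ and $\eta\to0$ proves the theorem. $\square$

## References

1. J. Baik, G. Ben Arous and S. Péché. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33 (2005).
2. A. Bandeira, G. Cipolloni, D. Schröder and R. van Handel. Matrix concentration inequalities and free probability II. arXiv:2406.11453.
3. J. Banks, C. Moore, R. Vershynin, N. Verzelen and J. Xu. Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. *IEEE Trans. Inform. Theory* 64 (2018).
4. J. Behne and G. Reeves. Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. arXiv:2106.11950.
5. Q. D. Bui. Sharp dimension-dependent rates for Gaussian mixtures with an unknown common covariance. arXiv:2611.36146.
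6. J. Chen. Optimal rate of convergence for finite mixture models. *Ann. Statist.* 23 (1995).
7. A. Chesher. Testing for neglected heterogeneity. *Econometrica* 52 (1984).
8. J. de Almeida and D. Thouless. Stability of the Sherrington–Kirkpatrick solution of a spin glass model. *J. Phys. A* 11 (1978).
9. D. De and D. Kunisky. Computational and statistical lower bounds for low-rank estimation under general inhomogeneous noise. arXiv:2510.08541.
10. D. Donoho and M. Feldman. Optimal eigenvalue shrinkage in the semicircle limit. Preprint (2022).
11. N. Doss, Y. Wu, P. Yang and H. Zhou. Optimal estimation of high-dimensional Gaussian location mixtures. *Ann. Statist.* 51 (2023).
12. A. El Alaoui and A. Montanari. An information-theoretic view of stochastic localization. *IEEE Trans. Inform. Theory* 68 (2022).
13. K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39 (1953).
14. S. Gadat, J. Kahn, C. Marteau and C. Maugis-Rabusseau. Parameter recovery in two-component contamination mixtures: the $L^2$ strategy. arXiv:1604.00306.
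15. A. Guionnet, J. Ko, F. Krzakala and L. Zdeborová. Low-rank matrix estimation with inhomogeneous noise. arXiv:2208.05918.
16. P. Heinrich and J. Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* 46 (2018).
17. R. Latała. Estimates of moments and tails of Gaussian chaoses. *Ann. Probab.* 34 (2006).
18. D. Le, T. Pham, A. Rinaldo and N. Ho. Weak limits of parameter estimation in strongly identifiable mixture models. arXiv:2610.25857.
19. F. Lehner. Computing norms of free operators with matrix coefficients. *Amer. J. Math.* 121 (1999).
20. M. Mondelli and A. Montanari. Fundamental limits of weak recovery with applications to phase retrieval. *Found. Comput. Math.* 19 (2019).
21. X. Nguyen. Convergence of latent mixing measures in finite and infinite mixture models. *Ann. Statist.* 41 (2013).
22. M. Payaró and D. Palomar. Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* 55 (2009).
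23. A. Perry, A. Wein, A. Bandeira and A. Moitra. Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46 (2018).
24. A. van der Vaart. *Asymptotic Statistics*. Cambridge University Press (1998).
25. Y. Wei, S. Mukherjee and X. Nguyen. Minimum $\Phi$-distance estimators for finite mixing measures. Preprint (2023).
26. Y. Wu and P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. *Ann. Statist.* 48 (2020).
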